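\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\o{\omega}
\def\r{\rho}
\def\s{\sigma}
\def\f{\varphi}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\Q{{\mathbb Q}}
\def\X{{\mathbb X}}
\def\Am{{\mathbb A}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\fc{{\mathfrak c}}
\def\fp{{\mathfrak p}}
\def\la{\langle}
\def\ra{\rangle}
\def\rest{\upharpoonright}
\def\Fin{\mathop{\rm Fin}\nolimits}
\def\FU{\mathop{\rm FU}\nolimits}
\def\Un{\mathop{\rm Un}\nolimits}
\def\sh{\mathop{\rm sh}\nolimits}
\def\ind{\mathop{\rm ind}\nolimits}
\begin{document}
\thispagestyle{plain}
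\begin{center}
{\large\bf COPIES OF THE RANDOM GRAPH:\\[1mm] THE QUOTIENT OVER THE SACKS REAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The poset $\P(R)$ of copies of the Rado graph is known to be forcing equivalent to an iteration $\S\ast\pi$, where $\S$ is the Sacks forcing and $\pi$ is $\o$-distributive but not equivalent to a $\s$-closed forcing. We prove in ZFC that $\pi$ is not $\o$-proper and, hence, not equivalent to any Axiom A forcing. If $\fp=\fc$, in particular under CH or Martin's axiom, then $\pi$ is not even proper, although $\S$ and $\S\ast\pi$ are. Under the same assumption, $\pi$ destroys a stationary subset of $\o_1$ if and only if CH holds in the Sacks extension. On the other hand, PFA implies that $\pi$ is $\o_1$-distributive and that $\P(R)$ preserves all cardinals. The results apply to every countable graph embedding the Rado graph.
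\end{abstract}

\section{Introduction}\label{S1}
For a relational structure $\X$, let $\P(\X)$ be the set of domains of its substructures isomorphic to $\X$, ordered by inclusion. The forcing properties of this poset are invariants of the equimorphism class of $\X$ \cite{Kdif}. Kurili\'c and Todor\v cevi\'c \cite{KTQ} showed that the poset of copies of the rational line is forcing equivalent to the Sacks forcing $\S$ followed by a $\s$-closed forcing.

A graph is {\it non-scattered} if it embeds the Rado graph $R$. By the main theorem of \cite{KT}, the poset of copies of a countable non-scattered graph is equivalent to an iteration $\P\ast\pi$, in which $\pi$ is $\o$-distributive and $\P$ shares several properties with $\S$. The 2-localization was added to these properties in \cite{KT2}. The strongest earlier result known to us is the following theorem of Guzm\'an and Todor\v cevi\'c \cite{GT}.

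\begin{te}\label{TGT}
The poset $\P(R)$ is forcing equivalent to $\S\ast\pi$, where $\pi$ is a name for an $\o$-distributive forcing which is not forcing equivalent to a $\s$-closed one.
\end{te}

This identifies the first iterand. Our subject is the position of the second one in the hierarchy
$$
\s\mbox{-closed}\;\Rightarrow\;\mbox{Axiom A}\;\Rightarrow\;\o\mbox{-proper}\;\Rightarrow\;\mbox{proper}\;\Rightarrow\;\mbox{stationary set preserving},
$$
where the last property refers to stationary subsets of $\o_1$ (see \cite{Ish,Sh}). We also ask whether $\o$-distributivity can be raised to $\o_1$-distributivity. As in \cite{KT}, $\sh(\S)$ is the size of the continuum in the Sacks extension, and $\fp$ is the pseudo-intersection number.

\begin{te}\label{TM}
For each countable non-scattered graph $\Gamma$ the poset $\P(\Gamma)$ is forcing equivalent to an iteration $\S\ast\pi$ such that, in the Sacks extension of the ground model $V$, the forcing $\pi$ is $\o$-distributive and the following holds.

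(a) $\pi$ is not $\o$-proper below any condition. In particular, it is not forcing equivalent to an Axiom A forcing.

(b) If $\fp=\fc$ in $V$, then $\pi$ is not proper below any condition. In fact, there is a stationary subset of $[\fc^V]^\o$ which is destroyed by every $\pi$-generic filter.

(c) If $\fp=\fc$ in $V$, then $\pi$ preserves the stationary subsets of $\o_1$ if and only if $\sh(\S)>\aleph_1$. In particular, if CH holds in $V$, then $\pi$ destroys a stationary subset of $\o_1$.

(d) If PFA holds in $V$, then $\pi$ is $\o_1$-distributive, and $\P(\Gamma)$ preserves all cardinals of $V$.
\end{te}

Part (a) strengthens Theorem \ref{TGT} with no additional hypothesis. Under Martin's axiom, (b) and (c) determine the place of $\pi$ in the displayed hierarchy completely. Both cases of (c) occur with MA and $\fc=\aleph_2$: the equality $\sh(\S)=\aleph_1$ holds in a model of Judah, Miller and Shelah \cite{JMS}, and it fails under PFA. Since PFA implies $\fp=\fc$, under PFA the forcing $\pi$ adds no $\o_1$-sequences and is nevertheless improper. We have not been able to decide whether the assumption $\fp=\fc$ can be removed from (b). So the properness of $\pi$ is not provable in ZFC, but we leave open whether it is refutable.

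The proofs of (a) and (b) use the same obstruction. If a copy forces the generic real into a perfect set $P$, then the vertices which push the real into one part of $P$ must also be independent, as coordinates, on another part of $P$ (Section \ref{S3}). With the help of a partition theorem (Section \ref{S4}) we construct generic Sacks conditions for which no generic copy can meet this requirement (Sections \ref{S5}--\ref{S7}). Part (d) follows from the properness of an amoeba forcing for $\P(R)$ (Section \ref{S8}).

Since $\Gamma$ and $R$ are equimorphic, by \cite{Kdif} we may and will assume that $\Gamma=R$. By \cite{KT3}, the theorem also holds for the countable tournaments embedding the random tournament.

\section{Preliminaries}\label{S2}
The vertex set of $\la R,\sim\ra$ is $\o$, and $R(v)$ denotes the set of neighbors of a vertex $v$. A {\it copy} is an element of $\P(R)$, and a subset of $R$ is {\it scattered} if it contains no copy. For a copy $A$ and finite sets $K\subset F\subset A$ we have the {\it orbit}
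$$
A^F_K=\{v\in A\setminus F: R(v)\cap F=K\}.
$$
A set of vertices is a copy iff all its orbits, defined in the same way, are non-empty. Orbits and cofinite subsets of copies are copies, and every finite partition of a copy has a piece which is a copy. So the scattered sets form an ideal.

We fix sets $J_n\subset n$, $n\in\o$, such that for each $m\in\o$ and $J\subset m$ there are infinitely many $n$ with $J_n\cap m=J$. A one-to-one sequence of vertices $\la v_n:n\in\o\ra$ is {\it standard} if
$$
\{i<n: v_i\sim v_n\}=J_n
$$
for all but finitely many $n$. The range of a standard sequence is a copy.

By $G$ we denote a $\P(R)$-generic filter over $V$, as well as its name. Let
$$
\U=\{y\in V: y\subset R\;\land\;\exists A\in G\;\;A\subset y\}
\quad\mbox{and}\quad
\r=\{v\in R:R(v)\in\U\}.
$$
A copy $A$ forces $y\in\U$ iff $A\setminus y$ is scattered, and forces $y\notin\U$ iff $A\cap y$ is scattered. For finite $K\subset F\subset R$ we have $\r\cap F=K$ iff $R^F_K\in G$. The following fact consists of Theorems 4.2, 6.1 and 6.2 of \cite{KT}.

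\begin{fac}\label{FKT}
(a) If $\D\subset\P(R)$ is open dense and $F$ is a finite subset of a copy $A$, then there is a copy $B$ such that $F\subset B\subset A$ and $B^F_K\in\D$ for all $K\subset F$.

(b) $\r\notin V$, and every $\o$-sequence of ordinals in $V[G]$ belongs to $V[\r]$.
\end{fac}

A {\it model} is a countable elementary submodel of $H(\theta)$ having $\la R,\sim\ra$ as an element, where $\theta$ is a sufficiently large regular cardinal. If $\Q\in N$ is a poset, a condition $q\in\Q$ is {\it $N$-generic} if $\D\cap N$ is predense below $q$ for each dense $\D\in N$. A poset $\Q$ is {\it $\o$-proper} if for every chain of models $N_0\in N_1\in\dots$ with $\Q\in N_0$, each condition in $N_0$ has an extension which is $N_n$-generic for all $n$. For the basic facts on proper forcing and PFA see \cite{Jech,Sh}. We also use the inequalities $\o<\fp\leq{\rm add}({\mathcal M})\leq{\mathfrak b}$ (see \cite{Bl}).

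We identify $2^I$ with the power set of $I$. Closed sets and continuous functions from $V$ are reinterpreted in generic extensions in the usual way. The next lemma is obtained by the fusion method of \cite{KT}.

\begin{lem}\label{Lread}
(a) The poset $\P(R)$ is proper.

(b) Let $y_i$, $i\in I$, be countably many subsets of $R$. Then each copy contains a copy $B$ for which there is a continuous $f:2^B\to2^I$ such that $B\Vdash\{i\in I:y_i\in\U\}=f(\r\cap B)$.
\end{lem}
\dok
Let $A_0$ be a copy and $\D_n$, $n\in\o$, open dense sets. Given $F_n=\{v_i:i<n\}\subset A_n$, by Fact \ref{FKT}(a) choose a copy $A_{n+1}$ between $F_n$ and $A_n$ whose orbits over $F_n$ belong to $\D_n$. Then choose $v_n\in A_{n+1}$ continuing a standard sequence. The copy $B=\{v_n:n\in\o\}$ is contained in every $A_n$.

For (a), let the sets $\D_n$ enumerate the open dense sets of a model $N\ni A_0$ and make each choice in $N$. Then $B$ is $N$-generic. For (b), use the open dense sets $\{C:C\subset y_i\mbox{ or }C\cap y_i=\emptyset\}$. Below $B$, each statement $y_i\in\U$ is then decided by the value of $\r\cap F_n$, for some $n$.
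\kdok

\section{The Sacks real and shattered copies}\label{S3}
Let $\S$ be the set of non-empty perfect subsets of $2^R$, ordered by inclusion. The factorization through $\S$ is due to Guzm\'an and Todor\v cevi\'c \cite{GT}. We include a proof, since we need it in an explicit form.

\begin{lem}\label{Lg}
Each copy contains a copy $B$ for which there is a continuous $g:2^B\to2^R$ such that

(i) $B\Vdash\r=g(\r\cap B)$;

(ii) $g(z)\cap B=z$, for all $z\subset B$;

(iii) $g[2^B]\subset P$, whenever $P$ is closed and $B\Vdash\r\in P$.
\end{lem}
\dok
Lemma \ref{Lread}(b), applied to the sets $R(v)$, gives (i). Since $B^F_K\Vdash\r\cap F=K$, the only closed subset of $2^B$ which is forced by $B$ to contain $\r\cap B$ is $2^B$ itself. Applying this to $\{z:g(z)\cap B=z\}$ and to $g^{-1}[P]$ we obtain (ii) and (iii).
\kdok

The {\it trace} of a set $q\subset2^R$ on a set $C\subset R$ is $\{y\cap C:y\in q\}$. We say that $q$ {\it shatters} $C$ if this trace is equal to $2^C$.

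\begin{lem}\label{Lred}
For each copy $A$ there is $p\in\S$ such that for every perfect $p'\subset p$ some copy $B\subset A$ forces $\r\in p'$.
\end{lem}
\dok
First let $A=R$. We define clopen sets $O_v\subset2^\o$, $v\in\o$, by a recursion along a list of all triples $\la O,z,n\ra$, where $O\subset2^\o$ is clopen, $z\in2^\o$ is finite and $n\in\o$. Suppose that the sets $O_i$, $i<m$, are defined when $\la O,z,n\ra$ is reached. Adding empty sets we can assume that $m\geq n$. Choose $v\geq m$ such that $R(v)\cap m=\{i<m:z\in O_i\}$, and put $O_v=O$ and $O_i=\emptyset$ for $m\leq i<v$.

The mapping $z\mapsto\{v:z\in O_v\}$ is continuous and one-to-one. Its range $p$ is perfect and has the following property: for each relatively clopen $O\subset p$, each $y\in p$ and each $m\in\o$ there is $v\geq m$ such that
\begin{equation}\label{Erich}
R(v)\cap m=y\cap m\quad\mbox{and}\quad\{y'\in p:v\in y'\}=O.
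\end{equation}

Let $p'\subset p$ be perfect. Suppose that $v_0<\dots<v_{n-1}$ are chosen and that $p'$ shatters $F=\{v_i:i<n\}$. The sets $\{y\in p':y\cap F=K\}$, $K\subset F$, are perfect and disjoint, so there is a clopen $O\subset p$ splitting each of them. Take $y\in p'$ with $y\cap F=\{v_i:i\in J_n\}$, take $m\geq n$ with $F\subset m$, and let $v_n$ be given by (\ref{Erich}). Then $p'$ shatters $F\cup\{v_n\}$.

The resulting sequence is standard; let $B$ be its range. If $K\subset m$ is not in the trace of $p'$ on $m$, then $B\cap R^m_K$ is finite, so $B\Vdash\r\cap m\neq K$. Thus $B\Vdash\r\in p'$.

In the general case, shrink $A$ so that it has a function $g$ as in Lemma \ref{Lg}. The first case, applied to the Rado graph $A$ and its generic real $\r\cap A$, gives a perfect set $p_0\subset2^A$. Since $g$ is one-to-one, $p=g[p_0]$ is as required.
\kdok

For $p\in\S$ let $e(p)$ be the Boolean value of ``$\r\in p$'' in the completion of $\P(R)$. Let $\S_0$ be the open subset of $\S$ consisting of those $p$ for which $e(p')>0$ for all perfect $p'\subset p$. Incompatible elements of $\S_0$ have countable intersection, so, since $\r\notin V$, the mapping $e$ preserves incompatibility. By Lemma \ref{Lred} each copy has a reduction in $\S_0$. Hence $e\rest\S_0$ is a complete embedding, the filter
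$$
G_0=\{p\in\S_0:\r\in p\}
$$
is $\S_0$-generic, and $V[G_0]=V[\r]$. Since the completion of $\S$ is homogeneous, $\S_0$ and $\S$ have isomorphic completions. In the sequel $\pi$ is the quotient
$$
\pi=\{A\in\P(R)^V:\forall p\in G_0\;\;A\wedge e(p)>0\}.
$$
Thus $\P(R)$ is forcing equivalent to $\S_0\ast\pi$, and $\pi$ is $\o$-distributive by Fact \ref{FKT}(b). We recall that $\D\cap\pi$ is dense in $\pi$ for each dense $\D\subset\P(R)$ from $V$. Note that every factorization as in Theorem \ref{TGT} has the same intermediate model $V[\r]$, because that model is generated by a real and contains all the reals of $V[G]$.

A {\it scheme} is a family $\la P_s:s\in2^{<\o}\ra$ of perfect sets such that $P_{s0}$ and $P_{s1}$ are disjoint subsets of $P_s$ of diameter at most $2^{-|s|}$. Its {\it limit} is the perfect set $P=\bigcap_n\bigcup_{|s|=n}P_s$. Here is the obstruction mentioned in the introduction.

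\begin{lem}\label{Lsplit}
Let $P$ be the limit of a scheme $\la P_s\ra$ and $B$ a copy forcing $\r\in P$. Then there are $s\in2^{<\o}$ and a copy $C\subset B$ such that $C\Vdash\r\in P_{s0}$ and both $P\cap P_{s0}$ and $P\cap P_{s1}$ shatter $C$.
\end{lem}
\dok
Shrinking $B$ we obtain $g$ as in Lemma \ref{Lg}; so $g[2^B]\subset P$. Let $s$ be the longest sequence such that $g[2^B]\subset P_s$. The sets $g^{-1}[P_{s0}]$ and $g^{-1}[P_{s1}]$ partition $2^B$ into two non-empty clopen sets. So there are a finite $F\subset B$ and $K_0,K_1\subset F$ such that $z\cap F=K_i$ implies $g(z)\in P_{si}$. The copy $C=B^F_{K_0}$ forces $\r\in P_{s0}$. For $z\subset C$ and $i<2$ the point $g(K_i\cup z)$ belongs to $P\cap P_{si}$, and its intersection with $C$ is $z$.
\kdok

\section{A partition theorem for pairs of blocks}\label{S4}
Let $\Fin=[\o]^{<\o}$. A {\it block sequence} is a sequence $X=\la x_k:k\in\o\ra$ of non-empty finite subsets of $\o$ such that $\max x_k<\min x_{k+1}$. For $E\subset\o$ we write $x_E=\bigcup_{k\in E}x_k$, and $\FU(X)$ is the set of all $x_E$ with $E$ finite and non-empty.

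The following theorem is proved by the Galvin--Glazer method, with a coherent pair of idempotents of the kind used for Gowers' theorem \cite{Gow} (see \cite{Tod}, Chapter 2). For countable families it requires no assumption on $\fp$.

\begin{te}\label{TR}
Let $X$ be a block sequence, ${\mathcal C}$ a family of fewer than $\fp$ colorings $c:\Fin\times\Fin\to2$, and ${\mathcal G}$ a family of fewer than $\fp$ functions $g:\o\to\o$. Then there are block sequences $\la w_k\ra$ and $\la u_k\ra$ in $\FU(X)$, with $u_k\subset w_k$, such that for each $c\in{\mathcal C}$ and $g\in{\mathcal G}$ the following holds for all sufficiently large $k$.

(i) $g(\max w_k)\leq\min w_{k+1}$.

(ii) For each $a,b\subset[0,\max w_k]$, the value $c(a\cup w_E,\,b\cup u_{E'})$ is the same for all finite sets $\emptyset\neq E'\subset E\subset\o\setminus(k+1)$.
\end{te}
\dok
Let $\Sigma$ be the set of pairs $\la w,u\ra$ such that $w\in\FU(X)$, $u\in\FU(X)\cup\{\emptyset\}$ and $u\subset w$. It is a semigroup under coordinatewise union, which we denote by $+$, and $T\la w,u\ra=\la w,\emptyset\ra$ is a homomorphism. For ultrafilters on $\Sigma$ let
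$$
Z\in\V+\W\;\Leftrightarrow\;\{s:\{t:s+t\in Z\}\in\W\}\in\V .
$$
The ultrafilters containing all the sets $\{\la w,u\ra:\min w>n\}$ form a compact semigroup $\Sigma^*$ in which the mappings $\V\mapsto\V+\W$ are continuous, and $T$ induces a continuous homomorphism of $\Sigma^*$. By the Ellis--Numakura lemma, each non-empty closed subsemigroup of $\Sigma^*$ contains an idempotent.

Let $\V_0$ be an idempotent concentrating on the pairs with $u=\emptyset$. Let $\Sigma_1$ be the set of those $\W\in\Sigma^*$ which concentrate on the pairs with $u\neq\emptyset$ and satisfy $T\W=\V_0$. It is a closed subsemigroup, it is closed under the addition of $\V_0$ from either side, and it contains the image of $\V_0$ under $\la w,\emptyset\ra\mapsto\la w,w\ra$. Take an idempotent $\W$ in the closed subsemigroup $\Sigma_1+\V_0$. Then $\W+\V_0=\W$, so for $\V_1=\V_0+\W\in\Sigma_1$ we have
\begin{equation}\label{Eid}
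T\V_1=\V_0\quad\mbox{and}\quad\V_i+\V_j=\V_{\max(i,j)},\mbox{ for }i,j<2.
\end{equation}

For $c\in{\mathcal C}$, $s\in\Fin\times\Fin$ and $i<2$ let $c_i(s)=\lim_{t\to\V_i}c(s+t)$. By (\ref{Eid}), the ultrafilter $\V_1$ contains the set $Z_{c,s}$ of all $t\in\Sigma$ satisfying
\begin{gather}
c(s+t)=c_0(s+t)=c_1(s+t)=c_1(s),\label{E1}\\
c(s+Tt)=c_0(s+Tt)=c_0(s)\quad\mbox{and}\quad c_1(s+Tt)=c_1(s).\label{E0}
\end{gather}
Let $Z$ be an infinite pseudo-intersection of the sets $Z_{c,s}$ and $\{\la w,u\ra:\min w>n\}$, consisting of pairs with $u\neq\emptyset$. For $c\in{\mathcal C}$ choose $g_c:\o\to\o$ such that every $\la w,u\ra\in Z$ with $\min w\geq g_c(n)$ belongs to $Z_{c,\la a,b\ra}$ for all $a,b\subset[0,n]$. Since $\fp\leq{\mathfrak b}$, some function $g^*$ eventually dominates all $g_c$ and all $g\in{\mathcal G}$. Choose $t_k=\la w_k,u_k\ra\in Z$ so that $\min w_{k+1}$ exceeds $\max w_k$ and $g^*(\max w_k)$. Then (i) holds.

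For (ii), let $k$ be so large that $\min w_{l+1}\geq g_c(\max w_l)$ for all $l\geq k$. Start with $s=\la a,b\ra$ and, going through $E$ in increasing order, add $t_l$ if $l\in E'$ and $Tt_l$ otherwise. At each step (\ref{E1}) or (\ref{E0}) applies to the current sum. So the value of $c_1$ never changes. After the first step from $E'$, both $c$ and $c_0$ are equal to $c_1(s)$, and this is preserved by all later steps. Thus the value in (ii) is $c_1(s)$.
\kdok

\section{The quotient is not $\o$-proper}\label{S5}
Let $Y\subset2^R$ be countable and $\l:Y\to2$. A copy $A$ {\it converges to $\l$} if $A\setminus y$ is finite whenever $\l(y)=1$, and $A\cap y$ is finite whenever $\l(y)=0$. We call $\l$ {\it simple} if all but finitely many points of the closure $\overline Y$ have a neighborhood $O$ such that $\l$ is constant on $O\cap Y$.

\begin{lem}\label{Lhug}
Let $Y\subset2^R$ be a non-empty countable set without isolated points, and let $\A$ be a countable family of copies, each converging to a simple function on $Y$. Then there is a perfect $q\subset\overline Y$ which shatters no infinite subset of any member of $\A$.
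\end{lem}
\dok
We can assume that $\A=\{A_i:i\in\o\}$, where $A_i$ converges to $\l_i$. Fix numbers $j(k)\leq k$ taking each value infinitely often. By recursion choose distinct $y_k\in Y$ and $n_0<n_1<\dots$ such that

(i) the sets $y_j\cap n_k$, $j\leq k$, are distinct;

(ii) if $i,j\leq k$ and $v\in A_i\setminus n_k$, then $v\in y_j$ iff $\l_i(y_j)=1$;

(iii) $y_{k+1}\cap n_k=y_{j(k)}\cap n_k$.

\noindent
The closure $q$ of $\{y_k:k\in\o\}$ is perfect. By (iii) and induction, every $y_l$, and hence every point of $q$, agrees below $n_k$ with one of $y_0,\dots,y_k$. Any two of the sets $W_k=\{y\in q:y\cap n_k=y_k\cap n_k\}$ are disjoint or comparable under inclusion.

Fix $i$, and let $O$ be a relatively clopen subset of $q$ such that $\l_i$ is constant on $O\cap Y$, say with value $0$. Let $k\geq i$ be so large that the membership of a point $y\in q$ in $O$ depends only on $y\cap n_k$, and let $v\in A_i\cap[n_k,n_{k+1})$. A point $y\in O$ agrees below $n_{k+1}$ with some $y_j\in O$, where $j\leq k+1$. If $j\leq k$, then $v\notin y$ by (ii). So the set $\{y\in O:v\in y\}$ is either empty or equal to $O\cap W_{k+1}$. Consequently, $O$ shatters no pair of sufficiently large elements of $A_i$. If the constant value is $1$, the same argument applies to the sets $\{y\in O:v\notin y\}$.

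Since $\l_i$ is simple, $q$ is the union of countably many such sets $O$ and finitely many singletons. Suppose that $q$ shatters an infinite $C\subset A_i$. By the Baire category theorem, the trace on $C$ of one of these compact sets has non-empty interior in $2^C$. That set shatters a cofinite subset of $C$, which is impossible.
\kdok

In the next lemma two models are used. Genericity over the first one leaves only countably many possibilities for the behavior of $\U$ on a suitable set $Y$. Genericity over the second one leaves only countably many copies witnessing that behavior.

\begin{lem}\label{Lstep}
Let $p,q\in\S$ and $Z\in H(\theta)$. There are models $N\in N'$ with $Z\in N$, and perfect sets $p'\subset p$ and $q'\subset q$, such that

(i) the Sacks condition $p'$ is $N$-generic and $N'$-generic;

(ii) if a copy $C$ is $N$-generic and $N'$-generic and forces $\r\in p'$, then $q'$ does not shatter $C$.
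\end{lem}
\dok
Fix a homeomorphism $h:2^\o\to q$ and put $Y_0=h[\Fin]$. Let $\ell$ be the name for the function from $Y_0$ to $2$ given by $\ell(y)=1$ iff $y\in\U$. By Lemma \ref{Lread}(b), the set $\D$ of copies $A$ for which there is a continuous $f_A:2^R\to2^{Y_0}$ with $A\Vdash\ell=f_A(\r)$ is dense. Take a model $N$ containing $Z$, $p$, $h$ and $\D$, an $N$-generic condition $p_1\subset p$, and a homeomorphism $h_1:2^\o\to p_1$.

Apply Theorem \ref{TR} to the sequence of singletons and the countably many colorings
$$
c_A(a,b)=f_A(h_1(a))(h(b)),\quad A\in\D\cap N .
$$
Using the resulting block sequences, define
\begin{align*}
p_2&=\{h_1(w_E):E\subset\o\mbox{ contains all even numbers}\},\\
Y&=\{h(u_{E'}):E'\mbox{ is a finite set of even numbers}\}.
\end{align*}
Then $p_2$ is perfect and $Y\subset Y_0$ has no isolated points.

\vspace{2mm}
\noindent
{\bf Claim.} For $A\in\D\cap N$ the set $\Lambda_A=\{f_A(x)\rest Y:x\in p_2\}$ is finite and consists of simple functions.

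\vspace{2mm}
\noindent
{\it Proof of Claim.} Let $k$ satisfy Theorem \ref{TR}(ii) for $c_A$. Let $x=h_1(w_E)\in p_2$ and $y=h(u_{E'})\in Y$. By continuity, $f_A(x)(y)=c_A(w_{E\cap m},u_{E'})$ for all large $m$. Since $E'\subset E$, this value depends only on $E\cap(k+1)$ and $E'\cap(k+1)$, provided that $E'\not\subset k+1$. Only finitely many points of $Y$ have $E'\subset k+1$, so $\Lambda_A$ is finite. Every other point of $\overline Y$ has a neighborhood in which $E'\cap(k+1)$ is fixed and $E'\not\subset k+1$. So the elements of $\Lambda_A$ are simple.
\kdok

Let $\Lambda=\bigcup_{A\in\D\cap N}\Lambda_A$. Take a model $N'$ containing $N$, $p_2$, $Y$ and $\Lambda$, and an $N'$-generic condition $p'\subset p_2$. Then (i) holds. Let $\A$ be the set of copies in $N'$ converging to an element of $\Lambda$, and let $q'\subset\overline Y\subset q$ be given by Lemma \ref{Lhug}.

Let $C$ be as in (ii), and let $G$ be a generic filter containing $C$. There is $A\in G\cap\D\cap N$, and $\r\in p_2$. The inclusion of $p_2$ in the closed set $\{x:f_A(x)\rest Y\in\Lambda_A\}$ is absolute, so $\l:=\ell_G\rest Y\in\Lambda_A\subset N'$. Working in $V$, consider the set
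$$
\D'=\{B\in\P(R):B\mbox{ converges to }\l\;\mbox{ or }\;B\Vdash\ell\rest Y\neq\l\}\in N'.
$$
We check that $\D'$ is dense. If a copy $B$ has no subcopy forcing $\ell\rest Y\neq\l$, then $B\Vdash\ell\rest Y=\l$. So the sets $B\setminus y$, for $\l(y)=1$, and $B\cap y$, for $\l(y)=0$, are scattered. Enumerate them. No orbit of $B$ is covered by finitely many scattered sets, so there is a standard sequence in $B$ whose $n$-th term avoids the first $n$ of them. Its range converges to $\l$.

Since $C$ is $N'$-generic, there is $B\in G\cap\D'\cap N'$. As $\ell_G\rest Y=\l$, the copy $B$ converges to $\l$, so $B\in\A$. The set $B\cap C$ is infinite, and therefore $q'$ does not shatter $C$.
\kdok

\noindent
{\bf Proof of Theorem \ref{TM}(a).}
Suppose that $p_0\in\S_0$ forces that $A_0\in\pi$ and that $\pi$ is $\o$-proper below $A_0$. We construct a scheme with $P_\emptyset=p_0$, together with models $N_s\in N_s'$. Given $P_s$, take disjoint perfect sets $p,q\subset P_s$ of diameter at most $2^{-|s|}$. Apply Lemma \ref{Lstep} to them and to $Z=\{A_0\}\cup\{N_t':t\subsetneq s\}$, and put $N_s=N$, $N_s'=N'$, $P_{s0}=p'$ and $P_{s1}=q'$. The limit $P$ of the scheme belongs to $\S_0$.

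Let $G_0$ be an $\S_0$-generic filter containing $P$. Since $\r\notin V$, the chain $I=\{s:\r\in P_{s0}\}$ is infinite. For $s\in I$ we have $P_{s0}\in G_0$, so $N_s[G_0]\cap V=N_s$ and $N_s'[G_0]\cap V=N_s'$. In $V[G_0]$ the models $N_s[G_0]$ and $N_s'[G_0]$, $s\in I$, form an $\in$-chain of length $\o$. Hence some condition of $\pi$ is generic for all of them. A generic filter $G$ containing this condition meets $\D\cap N$ whenever $s\in I$, $N\in\{N_s,N_s'\}$ and $\D\in N$ is dense in $\P(R)$.

Thus, in $V$, there is a copy $B$ forcing that $\r\in P$ and that $G$ is generic over $N_s$ and $N_s'$ whenever $\r\in P_{s0}$. Let $s$ and $C\subset B$ be given by Lemma \ref{Lsplit}. Then $C$ forces $\r\in P_{s0}$, so it is $N_s$-generic and $N_s'$-generic, and it is shattered by $P_{s1}$. This contradicts Lemma \ref{Lstep}(ii).
\kdok

\section{Copies with countable traces}\label{S6}
To refute properness we have to work with a single model. The role of the second model will be taken over by a dense set of copies prepared in advance.

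For block sequences $X$ and $X'$ we write $X'\leq^*X$ if all but finitely many terms of $X'$ belong to $\FU(X)$. This relation is transitive. Let $\Un(X)$ be the set of all $b\subset\o$ which differ finitely from a union of terms of $X$. Then $\Un(X)$ contains a perfect set, and $X'\leq^*X$ implies $\Un(X')\subset\Un(X)$.

\begin{lem}\label{Ltrace}
Let $X$ be a block sequence, $B$ a copy, and ${\mathcal H}$ a family of fewer than $\fp$ continuous functions from $2^\o$ to $2^R$. Then there are $X'\leq^*X$ and a copy $A\subset B$ such that $h[\Un(X')]$ has countable trace on $A$, for each $h\in{\mathcal H}$.
\end{lem}
\dok
Consider the graph on $\Fin\setminus\{\emptyset\}$ whose edges are the pairs $\{a,a'\}$ satisfying $\max a<\max a'$ and $\max a\in a'$. Let $\f$ be an embedding of this graph into $B$. For $h\in{\mathcal H}$ let $c_h(a,b)=1$ iff $a\neq\emptyset$ and $\f(a)\in h(b)$. By compactness there is $g_h:\o\to\o$ such that, for non-empty $a\subset[0,n]$ and $b\subset\o$, the truth of $\f(a)\in h(b)$ depends only on $a$ and $b\cap g_h(n)$.

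Apply Theorem \ref{TR} to $X$ and to these colorings and functions. Put $X'=\la u_{2i}:i\in\o\ra$ and
$$\textstyle
a_j=\bigcup_{i\leq j}w_{2i}\;\cup\;\bigcup_{i\in J_j\cup\{j\}}w_{2i+1},\quad j\in\o .
$$
For $i<j$ we have $\max a_i=\max w_{2i+1}$, and this number belongs to $a_j$ iff $i\in J_j$. So $\la\f(a_j):j\in\o\ra$ is a standard sequence. Let $A$ be its range.

Fix $h\in{\mathcal H}$. Since $\Fin$ is countable, it suffices to consider the infinite $b\in\Un(X')$. Choose $k$ so large that (i) and (ii) of Theorem \ref{TR} hold for $g_h$ and $c_h$ from $k$ on and that, for $n=\max w_k$, the set $b\setminus[0,n]$ is a union of terms of $X'$. Let $b_j=b\cap[0,\max w_{2j+1}]$. For large $j$, by (i), the sets $b$ and $b_j$ agree below $g_h(\max a_j)$, so
$$
\f(a_j)\in h(b)\;\Leftrightarrow\;c_h(a_j,b_j)=1 .
$$
For large $j$ we also have $a_j\setminus[0,n]=w_E$ and $b_j\setminus[0,n]=u_{E'}$ with $\emptyset\neq E'\subset E$. By (ii), the value $c_h(a_j,b_j)$ then depends only on $a_j\cap[0,n]$ and $b\cap[0,n]$. Thus $h(b)\cap A$ differs finitely from a union of some of the sets
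$$
\{\f(a_j):a_j\cap[0,n]=a\},\quad a\subset[0,n].
$$
As $n$ varies, only countably many subsets of $A$ have this form.
\kdok

\begin{te}\label{Tseq}
If $\fp=\fc$, then there are copies $A_\a$, $\a<\fc$, and a function $\ind:\S\to\fc$ such that

(a) for each $\b<\fc$ the set $\{A_\a:\a\geq\b\}$ is dense in $\P(R)$;

(b) for each $q\in\S$ and $\g<\fc$ there is a perfect $q'\subset q$ which has countable trace on $A_\a$ whenever $\ind(q)\leq\a\leq\g$.
\end{te}
\dok
Let $\P(R)=\{B_\a:\a<\fc\}$ and $\S=\{q_\a:\a<\fc\}$ be one-to-one enumerations. Put $\ind(q_\a)=\a$ and fix homeomorphisms $h_\a:2^\o\to q_\a$. By recursion we define the copies $A_\a$ and a $\leq^*$-decreasing sequence of block sequences $X_\a$.

At stage $\a$, any finitely many of the sets $\{a\in\FU(X_\b):\min a>n\}$, where $\b<\a$ and $n\in\o$, have infinite intersection. Since $\a<\fp$, these sets have an infinite pseudo-intersection. It contains a block sequence $X$, and $X\leq^*X_\b$ for all $\b<\a$. (For $\a=0$ let $X$ be arbitrary.) Lemma \ref{Ltrace}, applied to $X$, $B_\a$ and $\{h_\b:\b\leq\a\}$, gives $X_\a\leq^*X$ and $A_\a\subset B_\a$.

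Each copy has $\fc$ subcopies, which implies (a). If $\b\leq\a\leq\g$, then $h_\b[\Un(X_\g)]\subset h_\b[\Un(X_\a)]$, and the latter set has countable trace on $A_\a$. So, for $q=q_\b$, any perfect subset of $h_\b[\Un(X_\g)]$ satisfies (b).
\kdok

\section{Destruction and preservation of stationary sets}\label{S7}
Throughout this section we assume that $\fp=\fc$ in $V$, we write $\fc$ for $\fc^V$, and we fix $\la A_\a:\a<\fc\ra$ and $\ind$ as in Theorem \ref{Tseq}. By (a) of that theorem, the set
$$
I_G=\{\a<\fc:A_\a\in G\}
$$
is forced to be cofinal in $\fc$.

\begin{lem}\label{Lbad}
Let $M$ be a model containing $\la A_\a:\a<\fc\ra$ and $\ind$, and let $p\in\S\cap M$. Then there is an $M$-generic Sacks condition $P\subset p$ such that $\P(R)$ forces: if $\r\in P$, then $I_G\cap M$ is not cofinal in $M\cap\fc$.
\end{lem}
\dok
Let $M\cap\fc=\{\a_n:n\in\o\}$, let $\E_n$, $n\in\o$, be the open dense subsets of $\S$ belonging to $M$, and let $\la s_n:n\in\o\ra$ be a one-to-one enumeration of $2^{<\o}$ by non-decreasing length. We construct a scheme consisting of elements of $M$, starting from $P_\emptyset=p$.

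At step $n$ the set $P_{s_n}$ is already defined. Choose $\g_n\in M\cap\fc$ greater than $\a_n$, than all earlier $\g_m$, and than $\ind(P_t)$ for all the sets $P_t$ defined so far. By Theorem \ref{Tseq}(b) and elementarity there is a perfect $q_n\subset P_{s_n}$ in $M$ such that
\begin{equation}\label{Eqn}
q_n\mbox{ has countable trace on }A_\a\mbox{ whenever }\ind(P_{s_n})\leq\a\leq\g_n .
\end{equation}
Let $P_{s_n0},P_{s_n1}\in M\cap\E_{|s_n|}$ be disjoint subsets of $q_n$ of diameter at most $2^{-|s_n|}$. The limit $P$ of this scheme is covered by finitely many elements of each $\E_n\cap M$, so it is $M$-generic.

\vspace{2mm}
\noindent
{\bf Claim.} If $\g_n\leq\a<\g_{n+1}$, then $P\setminus P_{s_n}$ has countable trace on $A_\a$.

\vspace{2mm}
\noindent
{\it Proof of Claim.} The set $P\setminus P_{s_n}$ is covered by the finitely many sets $P_{s_m}$, $m>n$, which were defined before step $n$. For each of them we have $\ind(P_{s_m})<\g_n\leq\a<\g_m$ and $P\cap P_{s_m}\subset q_m$. Now apply (\ref{Eqn}) to $m$.
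\kdok

Suppose that a copy $B$ forces that $\r\in P$ and that $I_G\cap M$ is cofinal in $M\cap\fc$. Let $s=s_m$ and $C\subset B$ be given by Lemma \ref{Lsplit}. There is $\a\in M\cap\fc$ such that $\a\geq\g_{m+1}$ and $A_\a$ is compatible with $C$. Take $n>m$ with $\g_n\leq\a<\g_{n+1}$. Since $s_n\neq s$ and $|s_n|\geq|s|$, the set $P_{s_n}$ is disjoint from $P_{si}$ for some $i<2$. By the Claim, $P\cap P_{si}$ has countable trace on $A_\a$. But $P\cap P_{si}$ shatters the infinite set $C\cap A_\a$, a contradiction.
\kdok

\noindent
{\bf Proof of Theorem \ref{TM}(b).}
In $V[G_0]$ let
$$
S=\{\s\in[\fc]^\o:\;\Vdash_\pi\mbox{``$I_G\cap\s$ is not cofinal in $\s$''}\}.
$$
In $V[G]$ the set $I_G$ is cofinal in $\fc$, so $I_G\cap\s$ is cofinal in $\s$ for club many $\s\in[\fc]^\o$. Hence $S$ is not stationary in $V[G]$.

To see that $S$ is stationary in $V[G_0]$, let $p\in\S_0$ force that $\dot f:[\fc]^{<\o}\to\fc$. Take a model $M$ as in Lemma \ref{Lbad} which contains $p$ and $\dot f$, and the corresponding $P\subset p$. Since $\S_0$ is open in $\S$, the condition $P$ belongs to $\S_0$ and is $M$-generic for $\S_0$. So it forces that $M\cap\fc$ is closed under $\dot f$. By the lemma it also forces that $M\cap\fc\in S$.
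\kdok

For the preservation part of (c) we use a standard argument about the Sacks forcing (compare \cite{JMS}).

\begin{lem}\label{Lcover}
Assume that $\sh(\S)>\aleph_1$. Let $p\in\S$, and let $\E_\xi$, $\xi<\o_1$, be open and dense below $p$. Then there is a perfect $q\subset p$ which, for each $\xi$, is a union of relatively clopen sets belonging to $\E_\xi$.
\end{lem}
\dok
Each real of the Sacks extension is the image of the generic real under a Borel function coded in $V$. So the assumption means that $|\fc|>\aleph_1$ in that extension.

Let $\A_\xi\subset\E_\xi$ be maximal antichains below $p$. Suppose that each perfect $q\subset p$ is compatible with $\fc$ elements of some $\A_\xi$. By a recursion of length $\fc$ we can assign to the pairs $\la q,\a\ra$, where $q\subset p$ and $\a<\fc$, distinct pairs $\la\xi,r\ra$ such that $r\in\A_\xi$ is compatible with $q$, and label $\la\xi,r\ra$ by $\a$. Then $p$ forces that the labels of the pairs $\la\xi,r\ra$ with $r$ in the generic filter exhaust $\fc$. There are at most $\aleph_1$ such pairs, a contradiction.

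So some $q_0\subset p$ is compatible with fewer than $\fc$ elements of each $\A_\xi$. Let $U_\xi$ be the union of their intersections with $q_0$, and let $O_\xi$ be the union of the interiors of these intersections in $q_0$. Since ${\rm add}({\mathcal M})=\fc$, the set $U_\xi\setminus O_\xi$ is meager in $q_0$. By the maximality of $\A_\xi$, the set $q_0\setminus U_\xi$ contains no perfect set. Hence $O_\xi$ is dense in $q_0$. As $\o_1<{\rm add}({\mathcal M})$, the set $\bigcap_{\xi<\o_1}O_\xi$ is comeager in $q_0$, and any perfect subset $q$ of it is as required.
\kdok

\noindent
{\bf Proof of Theorem \ref{TM}(c).}
If $\sh(\S)=\aleph_1$, then in $V[G_0]$ the ordinal $\fc$ is the union of a continuous increasing chain $\la\s_\xi:\xi<\o_1\ra$ of countable sets. This chain is a club in $[\fc]^\o$ both in $V[G_0]$ and in $V[G]$. So, for the set $S$ from the proof of (b), the set $\{\xi:\s_\xi\in S\}$ is stationary in $V[G_0]$ and non-stationary in $V[G]$.

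Now let $\sh(\S)>\aleph_1$, and let $p\in\S_0$ force that $\dot S\subset\o_1$ is stationary. Let $q\subset p$ be given by Lemma \ref{Lcover}, where $\E_\xi$ is the set of conditions deciding whether $\xi\in\dot S$. The set of $\xi$ such that $q$ does not force $\xi\notin\dot S$ is stationary, and for each such $\xi$ some non-empty relatively clopen subset of $q$ forces $\xi\in\dot S$. There are only countably many clopen subsets, so one of them forces $T\subset\dot S$ for a stationary set $T\in V$.

Thus every stationary subset of $\o_1$ in $V[G_0]$ contains a stationary set from $V$. By Lemma \ref{Lread}(a), the latter remains stationary in $V[G]$.
\kdok

\section{An amoeba for $\P(R)$ and $\o_1$-distributivity}\label{S8}
Let $\Am$ be the set of pairs $\la F,A\ra$, where $A$ is a copy and $F$ a finite subset of $A$, ordered by
$$
\la F',A'\ra\leq\la F,A\ra\;\Leftrightarrow\;F\subset F'\;\land\;A'\subset A .
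$$
This is an analogue of the amoeba for the Sacks forcing (see \cite{LSV}). To prove that it is proper, we need to extend a copy occupying only some of the orbits over $F$ to the remaining orbits.

Let $F'\subset F$ be finite subsets of $R$ and $\s:2^{F'}\to2^F$. A copy $C$ has {\it shape $\la F',\s\ra$ over $F$} if $F'\subset C$ and $C^{F'}_K\subset R^F_{\s(K)}$ for all $K\subset F'$. In this case $C\cap F=F'$ and $\s(K)\cap F'=K$. The duplication of vertices in the next proof is a variant of the idea behind Lemmas 4.3 and 4.4 of \cite{KT}.

\begin{lem}\label{Ltwin}
For each $\la F,A\ra\in\Am$ there is a set $T$, with $F\subset T\subset A$, such that

(a) if a copy $C\subset T$ has shape $\la F',\s\ra$ over $F$, then there is a copy $A'$ such that $F\subset A'\subset T$ and $(A')^F_{\s(K)}\subset C$ for all $K\subset F'$;

(b) there is a copy $A'$ such that $F\subset A'\subset T$.
\end{lem}
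\dok
Extend the graph $F$ to the disjoint union $F\cup(R\times2^F)$ as follows. The vertex $\la v,L\ra$ is adjacent to $u\in F$ iff $u\in L$, and it is adjacent to $\la v',L'\ra$ iff $v\sim v'$. This countable graph has an embedding into $A$ fixing $F$ pointwise. We identify it with its image $T$.

(a) Two vertices with the same first coordinate have the same neighbors outside $F$. Since $C\setminus F'\subset R\times2^F$ is a copy, its elements therefore have distinct first coordinates. Let $F=\{v_i:i<m\}$. For $n\geq m$ put $L_n=\{v_i:i\in J_n\cap m\}$, and choose by recursion distinct vertices
$$
c_n\in C^{F'}_{L_n\cap F'}\quad\mbox{such that}\quad c_i\sim c_n\Leftrightarrow i\in J_n,\;\mbox{ for }m\leq i<n .
$$
Let $v_n$ be obtained from $c_n$ by changing its second coordinate to $L_n$. Then $\la v_n:n\in\o\ra$ is a standard sequence in $T$; let $A'$ be its range. If $L_n=\s(K)$, then $L_n\cap F'=K$, so $c_n\in R^F_{\s(K)}$ and $v_n=c_n\in C$.

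(b) Apply (a) to $C=R\times\{\emptyset\}$, $F'=\emptyset$ and $\s(\emptyset)=\emptyset$.
\kdok

\begin{te}\label{Tam}
The poset $\Am$ is proper.
\end{te}
\dok
Let $M$ be a model, let $\la F_0,A_0\ra\in\Am\cap M$, and let $\E_j$, $j\in\o$, be the open dense subsets of $\Am$ belonging to $M$. We construct a decreasing sequence of conditions $\la F_n,A_n\ra\in M$ such that, for all $j\leq n$, $F'\subset F_n$ and $\s:2^{F'}\to2^{F_n}$, one of the following holds:

(i) no copy $C\subset A_{n+1}$ of shape $\la F',\s\ra$ over $F_n$ satisfies $\la F',C\ra\in\E_j$;

(ii) there is $\la F',C^*\ra\in\E_j\cap M$ such that $(A_{n+1})^{F_n}_{\s(K)}\subset C^*$ for all $K\subset F'$.

\noindent
Given $\la F_n,A_n\ra$, we work in $M$ and treat the finitely many triples $\la j,F',\s\ra$ one after another. Apply Lemma \ref{Ltwin} to $F_n$ and the current copy to obtain $T$. If $T$ contains a copy $C^*$ of shape $\la F',\s\ra$ with $\la F',C^*\ra\in\E_j$, replace the current copy by the one given by (a) of that lemma, which secures (ii). Otherwise use (b), which secures (i). Both alternatives survive further shrinking. Let $A_{n+1}$ be the last copy obtained. To get $F_{n+1}$, add to $F_n$ one vertex of $A_{n+1}$, continuing a standard sequence which begins with an enumeration of $F_0$.

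The set $B=\bigcup_nF_n$ is a copy contained in every $A_n$. We show that $\la F_0,B\ra$ is $M$-generic. Let $j\in\o$ and $\la F',C\ra\leq\la F_0,B\ra$. Extending this condition we can assume that it belongs to $\E_j$. Take $n\geq j$ with $F'\subset F_n$. The copies contained in a single orbit of $R$ over $F_n$ form an open dense set. So, by Fact \ref{FKT}(a), we can shrink $C$, keeping $F'$, to a copy of some shape $\la F',\s\ra$ over $F_n$. Now $C$ shows that (i) fails for $\la j,F',\s\ra$. For the copy $C^*$ from (ii) we have
$$\textstyle
C\subset F'\cup\bigcup_{K\subset F'}(A_{n+1})^{F_n}_{\s(K)}\subset C^* ,
$$
that is, $\la F',C\ra\leq\la F',C^*\ra\in\E_j\cap M$.
\kdok

\noindent
{\bf Proof of Theorem \ref{TM}(d).}
Assume PFA, and let a copy $A$ force that $\tau$ is a function from $\o_1$ to the ordinals. By Fact \ref{FKT}(a), for each $\xi<\o_1$ the set
$$
\{\la F,C\ra\in\Am:C^F_K\mbox{ decides }\tau(\xi),\mbox{ for all }K\subset F\}
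$$
is dense in $\Am$. For finite $K\subset H\subset R$, so is the set
$$
\{\la F,C\ra\in\Am:H\not\subset C\;\mbox{ or }\;F\cap R^H_K\neq\emptyset\}.
$$
By Theorem \ref{Tam} and PFA, some filter containing $\la\emptyset,A\ra$ meets all these sets. Let $B$ be the union of the first coordinates of its elements. Then $F\subset B\subset C$ for each $\la F,C\ra$ in the filter. The dense sets of the second kind ensure that $B$ is a copy. Those of the first kind give, in $V$, finite sets $F_\xi\subset B$ and ordinal-valued functions $t_\xi$ on $2^{F_\xi}$ such that
\begin{equation}\label{Elast}
B\Vdash\forall\xi<\o_1\;\;\tau(\xi)=t_\xi(\r\cap F_\xi).
\end{equation}

Since $B\subset A$, by density every $\o_1$-sequence of ordinals in $V[G]$ belongs to $V[\r]$. This means that $\pi$ is $\o_1$-distributive. By (\ref{Elast}), the range of such a sequence is also covered by a set of size $\aleph_1$ from $V$, so $\o_2$ is preserved. The cardinal $\o_1$ is preserved by Lemma \ref{Lread}(a). Finally, PFA implies that $|\P(R)|=\fc=\aleph_2$, so all larger cardinals are preserved as well.
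\kdok

\end{document}
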